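\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}[section]
\def\hat{\widehat}
\def\var{{\rm var}}
\def\G{\mathcal{G}}
\def\ii{\mathrm{i}}
\def\toD{\xrightarrow{D}}
\def\toP{\xrightarrow{P}}

\title{A Short Proof of the Null Limit of the Cox Score\\ under Covariate-Adaptive Randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trials with a time-to-event endpoint commonly assign treatments by covariate-adaptive randomization and compare them by the log-rank test or by the score test from a working Cox model. Ye and Shao (2018) found the null limiting distribution of the score under such designs, allowing the working model to be arbitrarily wrong. Their derivation rests on root-$n$ expansions of the score in the estimated coefficient and in the risk set averages, carried out under dependent assignments. In this article, we prove the same theorem under the same conditions without these expansions. The score is exactly a signed sum of residuals which, under the null hypothesis, are exchangeable within strata given the assignments. A second moment identity shows that the residuals can be replaced by their limits as soon as they are consistent in mean square, however slowly. The proof is self-contained and uses only Chebyshev's inequality, dominated convergence, concavity and characteristic functions.
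\end{abstract}

\section{Introduction}

Patients enter a clinical trial one at a time, and tossing a fair coin for each of them can leave the two arms unbalanced on important prognostic factors. Investigators therefore often apply permuted blocks (Zelen, 1974), a biased coin (Efron, 1971) or an urn (Wei, 1978) within strata, or use minimization (Pocock and Simon, 1975). These schemes make the assignments dependent, so the null distribution of a test statistic has to be derived anew.

For $t$-tests, this was done by Shao et al.\ (2010) and Bugni et al.\ (2018), among others. For survival data, Lin and Wei (1989), Kong and Slud (1997) and DiRienzo and Lagakos (2001) studied the score test from a misspecified Cox model under simple randomization. Ye and Shao (2018, Theorem 1) obtained the null limit of the score for a large class of covariate-adaptive designs. Their theorem explains why the log-rank and robust score tests are conservative under these designs, and how to calibrate them.

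The hard part of that theorem is the approximation of the score by a linear statistic. Ye and Shao first replace the estimated regression coefficient by its limit and then linearize the risk set averages, each time with an error $o_p(n^{1/2})$. They split the resulting sum in two and study the parts separately. (We follow the outline in their Section 3.1; the details are in a supplement that we have not seen.) Later work starts from the same expansion: Johnson et al.\ (2022) use it for minimization, and Ye et al.\ (2024) for covariate adjustment of the log-rank test. Wang et al.\ (2023) treat the Kaplan--Meier estimator through weak convergence of empirical processes. We know of no proof of the theorem that avoids such expansions.

The purpose of this article is to give one. It rests on three observations. First, under the null hypothesis the patients' data are independent and identically distributed (i.i.d.) whatever the design, and exchangeable within strata given the assignments. Second, the score is exactly the sum of the fitted residuals in one arm minus the sum in the other. Third, by exchangeability, the errors in the residuals contribute to this difference only the order of their Euclidean norm, which is $n^{1/2}$ times smaller than the Cauchy--Schwarz bound. All estimated quantities are thus removed in a single step, and only their consistency is needed. No martingale theory, uniform convergence in time or rate of convergence enters.

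The ingredients are classical. Writing a test of no treatment effect in terms of null residuals goes back to Peto and Peto (1972) for the log-rank test and to Gail et al.\ (1988) for regression models. Replacing data-dependent scores by i.i.d.\ ones through a permutation second moment is H\'ajek's (1961) method for linear rank statistics; see Neuhaus (1993) for conditional rank tests with censoring. Conditioning on strata and assignments is the usual device in this literature, and Ye and Shao use it too. The concavity argument in the Appendix is of the kind used by Andersen and Gill (1982). Our contribution is to observe that H\'ajek's method applies although the assignments are not exchangeable, at the cost of one term involving the stratum imbalance, and that it disposes of the whole misspecified Cox fit.

Section 2 fixes the notation and conditions. Section 3 derives the theorem and two corollaries, and Section 4 concludes. The Appendix proves a consistency lemma that concerns i.i.d.\ data only.

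\section{Design and Hypothesis Testing}

\subsection{Design}

For patient $i=1,\dots,n$, let $V_i$ collect all covariates, observed or not, including the paths of those that vary in time. The design balances a baseline component $Z_i$ of $V_i$ with finitely many levels $z$, each having probability $\pi_z>0$. Let $I_i\in\{0,1\}$ be the assigned treatment and put $\epsilon_i=2I_i-1$. Stratum $z$ has size $n_z$ and imbalance
\[
D_n(z)=\sum_{i:Z_i=z}\epsilon_i .
\]
We set $D_n(z)/n_z^{1/2}=0$ if $n_z=0$. Ye and Shao consider two types of design.
\begin{description}
\item[(D1)] $n_z^{-1/2}D_n(z)\toP0$ for each $z$. In this case put $\nu_D=0$.
\item[(D2)] For some $\nu_D>0$, $n_z^{-1/2}D_n(z)\toD N(0,\nu_D)$ for each $z$, and the imbalances of different strata are independent.
\end{description}
Stratified blocks and biased coins are of the first type; simple randomization and stratified urns are of the second. Independence in (D2) means mutual independence, and Section 3.2 shows that pairwise independence would not do. The condition may be imposed either unconditionally or given $Z_1,\dots,Z_n$. In all cases, multiplying characteristic functions (and taking expectations in the conditional case) gives
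\begin{equation}\label{design}
\big(n_z^{-1/2}D_n(z)\big)_z\toD(\zeta_z)_z ,\qquad \zeta_z\ \text{i.i.d.}\ N(0,\nu_D).
\end{equation}
We use (D1) and (D2) only through (\ref{design}).

\subsection{Hypothesis Testing}

Under treatment $j=0,1$, patient $i$ would have failure time $X^*_{ij}$ and censoring time $C_{ij}$. The vectors $(X^*_{i0},C_{i0},X^*_{i1},C_{i1},V_i)$ are i.i.d., and we call them the potential data. Put
\[
X_{ij}=\min(X^*_{ij},C_{ij}),\quad \delta_{ij}=1\{X^*_{ij}\le C_{ij}\},\quad
Y_{ij}(t)=1\{X_{ij}\ge t\},\quad N_{ij}(t)=\delta_{ij}1\{X_{ij}\le t\}.
\]
The observed $X_i,\delta_i,Y_i,N_i$ are these quantities at $j=I_i$. The conditions are as follows.
\begin{description}
\item[(C1)] Given $Z_1,\dots,Z_n$, the vector $(I_1,\dots,I_n)$ is independent of the potential data of the $n$ patients.
\item[(C2)] Given $V_i$, $X^*_{ij}$ is independent of $C_{ij}$, for $j=0,1$.
\item[(C3)] Given $V_i$, $C_{i0}$ and $C_{i1}$ have the same distribution.
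\end{description}
The null hypothesis $H_0$ states that $X^*_{i0}$ and $X^*_{i1}$ have the same hazard function $\lambda(t,V_i)$ given $V_i$. All probabilities are computed under $H_0$.

The test is built from the working hazard
\begin{equation}\label{cox}
\lambda_0(t)\exp\{\theta I_i+\beta'W_i(t)\},
\end{equation}
which need not be related to the true one. Here $W_i(t)$ is an observed measurable function of $(t,V_i)$ with $\|W_i(t)\|\le K$ for a constant $K$. Failures are counted up to a time $\tau$ with $q=P(X_{ij}\ge\tau)>0$. Write $\Delta_i=N_i(\tau)$ and
\[
r_i(\beta,t)=Y_i(t)e^{\beta'W_i(t)},\qquad S_n(\beta,t)=\frac1n\sum_{i=1}^nr_i(\beta,t),\qquad s(\beta,t)=E\{r_1(\beta,t)\}.
\]
A term multiplied by $\Delta_k=0$ is always taken to be zero. The partial likelihood and its score for $\theta$ at $\theta=0$ are
\begin{align}
L(\theta,\beta)&=\prod_{k:\Delta_k=1}\frac{e^{\theta I_k}r_k(\beta,X_k)}{\sum_ie^{\theta I_i}r_i(\beta,X_k)},\nonumber\\
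U_\theta(0,\beta)&=\sum_{k=1}^n\Delta_k\left\{I_k-\frac1n\sum_{i=1}^nI_i\frac{r_i(\beta,X_k)}{S_n(\beta,X_k)}\right\}.\label{score}
\end{align}
Let $\hat\beta_0$ maximize $L(0,\beta)$, with $\hat\beta_0=0$ if there is no unique maximizer. Its target $\beta_*$, whose existence the theorem presupposes, is the root of the limiting score equation of Struthers and Kalbfleisch (1986),
\begin{equation}\label{root}
E\big[\Delta_1\{W_1(X_1)-m(\beta,X_1)\}\big]=0,\qquad m(\beta,t)=E\{W_1(t)r_1(\beta,t)\}/s(\beta,t).
\end{equation}
The remaining hypothesis of the theorem is the following.
\begin{description}
\item[(C4)] $-n^{-1}\partial^2\log L(0,\beta)/\partial\beta\,\partial\beta'$ at $\beta=\beta_*$ has a positive definite limit in probability.
\end{description}
For the log-rank test there is no $W_i$, and (C4) is void. Finally, the limiting variance is expressed through
\[
O_{ij}=\frac12\int_0^\tau\big\{dN_{ij}(t)-p(t)Y_{ij}(t)e^{\beta_*'W_i(t)}dt\big\},\qquad
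p(t)=\frac{E\{Y_1(t)\lambda(t,V_1)\}}{s(\beta_*,t)},
\]
and $E_i=E(O_{ij}\mid Z_i)$.

\section{Theorem and Proof}

\subsection{Asymptotics of Score Test}

Assume $H_0$, (C1)--(C4) and (\ref{design}). We reach the limit of the score in four steps.

\paragraph{Step 1: the data are symmetric.}
By $H_0$ and (C3), the laws of $X^*_{ij}$ and of $C_{ij}$ given $V_i$ do not depend on $j$. By (C2), neither does their joint law. Hence $(X_{ij},\delta_{ij},V_i)$ has the same law $Q$ for $j=0$ and $j=1$. Let $Q_z$ be this law conditioned on $Z_i=z$.

Call $\xi_i=(X_i,\delta_i,V_i)$ the record of patient $i$, and let $\G$ be generated by all the $Z_i$'s and $I_i$'s. By (C1), the potential data have the same law given $\G$ as given $Z_1,\dots,Z_n$. Therefore,
\begin{equation}\label{sym}
\text{given $\G$, the records $\xi_1,\dots,\xi_n$ are independent and $\xi_i\sim Q_{Z_i}$.}
\end{equation}
This law does not involve the assignments, and the $Z_i$'s are i.i.d. So, unconditionally, the records are i.i.d.\ with law $Q$.

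\paragraph{Step 2: the score is a signed sum of residuals.}
Define
\[
\hat O_i=\frac12\left\{\Delta_i-\frac1n\sum_{k=1}^n\Delta_k\hat w_i(X_k)\right\},\qquad
\hat w_i(t)=\frac{r_i(\hat\beta_0,t)}{S_n(\hat\beta_0,t)} .
\]
Exchanging the two sums in (\ref{score}) gives $U_\theta(0,\hat\beta_0)=2\sum_iI_i\hat O_i$. Since $n^{-1}\sum_i\hat w_i(X_k)=1$, we also have $\sum_i\hat O_i=0$. Subtracting,
\begin{equation}\label{exact}
U_\theta(0,\hat\beta_0)=\sum_{i=1}^n\epsilon_i\hat O_i .
\end{equation}
The population version of $\hat O_i$ is
\[
O_i=\frac12\left\{\Delta_i-\int_0^\tau w_i(t)\,dF(t)\right\},\qquad
w_i(t)=\frac{r_i(\beta_*,t)}{s(\beta_*,t)},\qquad F(t)=E\{N_1(t)\}.
\]
By (C2), $dF(t)=E\{Y_1(t)\lambda(t,V_1)\}dt=p(t)s(\beta_*,t)dt$, so $O_i$ is $O_{ij}$ at $j=I_i$. It is a function of $\xi_i$ alone. It is bounded because $s(\beta_*,t)\ge qe^{-K\|\beta_*\|}$ on $[0,\tau]$, and it has mean zero because $E\{w_i(t)\}=1$. If $e_z$ and $\sigma_z^2$ are its mean and variance under $Q_z$, then for either $j$,
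\begin{equation}\label{moments}
\sigma^2:=\sum_z\pi_z\sigma_z^2=E\{\var(O_{ij}\mid Z_i)\},\qquad \sum_z\pi_ze_z^2=\var(E_i).
\end{equation}

The residuals do not involve the assignments except through the i.i.d.\ records. Their consistency is therefore a matter of the ordinary law of large numbers, and it is proved in the Appendix.

\begin{lemm}\label{cons}
{\rm (a)} $\hat\beta_0\toP\beta_*$. \quad {\rm (b)} $n^{-1}\sum_{i=1}^n(\hat O_i-O_i)^2\toP0$.
\end{lemm}

\paragraph{Step 3: consistency is enough.}
Call a measurable function $R=(R_1,\dots,R_n)$ of the records \emph{equivariant} if permuting the records permutes the coordinates of $R$ in the same way. Let $\|R\|$ be its Euclidean norm.

\begin{lemm}\label{key}
If (\ref{sym}) holds and $D_n(z)^2/n_z=O_p(1)$ for each $z$, then for any sequence of equivariant $R$,
\[
\sum_{i=1}^n\epsilon_iR_i=\|R\|\,O_p(1).
\]
\end{lemm}

\begin{proof}
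The vector $R/\|R\|$, taken as $0$ when $R=0$, is also equivariant. We may thus assume $\|R\|\le1$. Fix a nonempty stratum $z$. By (\ref{sym}), its $R_i$'s are exchangeable given $\G$. Hence
\[
a=E(R_i^2\mid\G),\qquad b=E(R_iR_k\mid\G)
\]
are the same for all distinct $i,k$ in the stratum; put $b=0$ if $n_z=1$. We have $|b|\le a$ by the Cauchy--Schwarz inequality, and $n_za\le1$ because $\|R\|\le1$. The sum of $\epsilon_i\epsilon_k$ over ordered pairs $i\ne k$ in the stratum is $D_n(z)^2-n_z$. Therefore,
\[
E\bigg\{\Big(\sum_{i:Z_i=z}\epsilon_iR_i\Big)^2\,\bigg|\,\G\bigg\}=n_za+\{D_n(z)^2-n_z\}b\le2+\frac{D_n(z)^2}{n_z}=O_p(1).
\]
Apply Chebyshev's inequality given $\G$ and add over the finitely many strata.
\end{proof}

The function $L(0,\cdot)$, and with it $\hat\beta_0$, is symmetric in the records. Thus $R_i=\hat O_i-O_i$ is equivariant, and $\|R\|=o_p(n^{1/2})$ by Lemma \ref{cons}. Lemma \ref{key} and (\ref{exact}) give
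\begin{equation}\label{lin}
n^{-1/2}U_\theta(0,\hat\beta_0)=T_n+o_p(1),\qquad T_n=n^{-1/2}\sum_{i=1}^n\epsilon_iO_i .
\end{equation}

\paragraph{Step 4: the limit of $T_n$.}
Being bounded, $O_i$ has characteristic function $\exp\{\ii ve_z-v^2\sigma_z^2/2+O(|v|^3)\}$ under $Q_z$ as $v\to0$. Fix a real $u$, take $v=\epsilon_iun^{-1/2}$, and multiply over $i$ using (\ref{sym}):
\[
E\big(e^{\ii uT_n}\mid\G\big)=\exp\left\{\ii uM_n-\frac{u^2}2\sum_z\frac{n_z}n\sigma_z^2+O(n^{-1/2})\right\},\qquad
M_n=n^{-1/2}\sum_zD_n(z)e_z .
\]
The remainder is bounded by a nonrandom multiple of $n^{-1/2}$. Since $n_z/n\toP\pi_z$, (\ref{design}) gives $M_n\toD M=\sum_z\pi_z^{1/2}e_z\zeta_z$. Taking expectations, by bounded convergence,
\begin{equation}\label{cf}
E\big(e^{\ii uT_n}\big)\to e^{-u^2\sigma^2/2}\,E\big(e^{\ii uM}\big).
\end{equation}
By (\ref{design}) and (\ref{moments}), $M\sim N(0,\nu_D\var(E_i))$. The continuity theorem and (\ref{lin}) now complete the proof of the following result.

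\begin{theo}[Ye and Shao, 2018, Theorem 1]\label{main}
Assume $H_0$ and (C1)--(C4), and let the design satisfy (D1) or (D2). Whether or not the working hazard (\ref{cox}) is correct,
\[
n^{-1/2}U_\theta(0,\hat\beta_0)\toD N\big(0,\;E\{\var(O_{ij}\mid Z_i)\}+\nu_D\var(E_i)\big),
\]
where $\nu_D=0$ under (D1).
\end{theo}

Condition (C4) and equation (\ref{root}) serve only to prove Lemma \ref{cons}(a). The rest of the argument applies to any estimator that is symmetric in the records and converges in probability to a constant $\beta_*$. In particular, it applies if $\beta_*$ is simply defined as the limit of $\hat\beta_0$, and if $\hat\beta_0$ also uses failures after $\tau$. The condition $E(I_i\mid Z_1,\dots,Z_n)=1/2$ of Ye and Shao was not needed.

\subsection{Test statistics and other designs}

Lemma \ref{cons} also takes care of the variance estimators. Let $\hat e_z$ and $\hat\sigma_z^2$ be the sample mean and variance of the $\hat O_i$'s in stratum $z$. The robust and calibrated score statistics of Ye and Shao (2018) are
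\[
T_S=\frac{U_\theta(0,\hat\beta_0)}{\big(\sum_i\hat O_i^2\big)^{1/2}},\qquad
T_{CS}=\frac{U_\theta(0,\hat\beta_0)}{\big\{\sum_zn_z(\hat\sigma_z^2+\nu_D\hat e_z^2)\big\}^{1/2}} .
\]
By Lemma \ref{cons}(b), the Cauchy--Schwarz inequality and the law of large numbers, $\hat e_z\toP e_z$, $\hat\sigma_z^2\toP\sigma_z^2$ and $n^{-1}\sum_i\hat O_i^2\toP\sigma^2+\var(E_i)$. Slutsky's theorem then recovers their results on these two tests.

\begin{coro}
If the conditions of Theorem \ref{main} hold and $\sigma^2+\nu_D\var(E_i)>0$, then
\[
T_S\toD N\left(0,\frac{\sigma^2+\nu_D\var(E_i)}{\sigma^2+\var(E_i)}\right),\qquad T_{CS}\toD N(0,1).
\]
\end{coro}

The derivation of (\ref{lin}) and (\ref{cf}) did not use the normality or independence of the $\zeta_z$'s. It therefore proves more.

\begin{coro}\label{general}
Assume $H_0$ and (C1)--(C4). If $(n_z^{-1/2}D_n(z))_z$ converges in distribution to an arbitrary random vector $(\zeta_z)_z$, then
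\[
n^{-1/2}U_\theta(0,\hat\beta_0)\toD\sigma G+\sum_z\pi_z^{1/2}e_z\zeta_z ,
\]
where $G$ is standard normal and independent of $(\zeta_z)_z$.
\end{coro}

For Pocock and Simon's biased coin method with squared marginal imbalances, Theorem 1 of Zhao et al.\ (2022), which builds on Hu and Zhang (2020), shows that $(\zeta_z)_z$ exists and is centred normal. Corollary \ref{general} then gives the limit stated by Johnson et al.\ (2022).

The corollary also shows why independence in (D2) must be mutual. Take three strata and run simple randomization, with imbalances $B_n(z)$. Independently, draw signs $(\eta_1,\eta_2,\eta_3)$ uniformly subject to $\eta_1\eta_2\eta_3=1$. Swap the treatment labels in stratum $z$ if necessary, so that $D_n(z)=\eta_z|B_n(z)|$. Given the $Z_i$'s, these imbalances are pairwise independent, and each has the same law as under simple randomization. Here $\zeta_z=\eta_z|G_z|$, with standard normal $G_z$'s independent of each other and of the signs. The limit of the score has mean zero and third moment $6(E|G|)^3\prod_z\pi_z^{1/2}e_z$, so it is not normal when all three $e_z$ are nonzero.

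\section{Conclusions}

We have given a self-contained proof of Theorem 1 of Ye and Shao (2018). Its main features and its limits are as follows.
\begin{itemize}
\item[(1)] The nonlinearity of the score and the dependence of the assignments can be treated separately. The former enters only through Lemma \ref{cons}, a statement about i.i.d.\ data. The latter enters only through the numbers $D_n(z)$.
\item[(2)] Lemma \ref{key} replaces both root-$n$ expansions of the original derivation. It needs no rate for $\hat\beta_0$ and no regularity of the bounded covariate paths beyond measurability.
\item[(3)] One conditional characteristic function covers (D1), (D2) and every other design whose normalized imbalances converge in distribution.
\item[(4)] The argument relies on the symmetry provided by $H_0$ and (C3). It does not address power under alternatives. Nor does it cover the later journal version (Ye and Shao, 2020), which replaces (C3) by the weaker condition that $P(C_{i1}\ge t\mid V_i)/P(C_{i0}\ge t\mid V_i)$ depends on $t$ only.
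\end{itemize}

\section*{Appendix: Proof of Lemma \ref{cons}}

By Step 1, the records are i.i.d.\ with law $Q$. For a bounded measurable $g$ and a fixed index $l$, Chebyshev's inequality given $\xi_l$ yields
\begin{equation}\label{lln}
\frac1n\sum_{k=1}^ng(\xi_l,\xi_k)-\int g(\xi_l,x)\,Q(dx)\toP0 ,
\end{equation}
since the term $k=l$ contributes $O(1/n)$. We also use that a uniformly bounded sequence tending to zero in probability tends to zero in mean, and that $s(\beta_*,t)$ is bounded away from zero on $[0,\tau]$.

\paragraph{Part (a).}
Let $\ell_n(\beta)=n^{-1}\log L(0,\beta)$. The weights $\omega_{ki}(\beta)=r_i(\beta,X_k)/\{nS_n(\beta,X_k)\}$ sum to one over $i$. With $\bar W_k(\beta)=\sum_i\omega_{ki}(\beta)W_i(X_k)$, differentiation gives
\begin{align*}
\nabla\ell_n(\beta)&=\frac1n\sum_k\Delta_k\{W_k(X_k)-\bar W_k(\beta)\},\\
-h'\nabla^2\ell_n(\beta)h&=\frac1n\sum_k\Delta_k\min_c\sum_i\omega_{ki}(\beta)\{h'W_i(X_k)-c\}^2 .
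\end{align*}
In particular, $\ell_n$ is concave.

The vectors $\Delta_k\{\bar W_k(\beta_*)-m(\beta_*,X_k)\}$ are identically distributed and bounded by $2K$. The one with $k=1$ tends to zero in probability, by (\ref{lln}) applied to the numerator and denominator of $\bar W_1(\beta_*)$. So their average tends to zero in mean. The law of large numbers and (\ref{root}) then give $\nabla\ell_n(\beta_*)\toP0$.

On the ball $\|\beta-\beta_*\|\le1$ we have $\omega_{ki}(\beta)\ge e^{-2K}\omega_{ki}(\beta_*)$. By (C4), there is thus a $\kappa>0$ such that, with probability tending to one, $-h'\nabla^2\ell_n(\beta)h\ge\kappa\|h\|^2$ for all $h$ and all $\beta$ in the ball. Fix $\rho\in(0,1)$. With probability tending to one,
\[
\sup_{\|h\|=\rho}\ell_n(\beta_*+h)-\ell_n(\beta_*)\le\rho\|\nabla\ell_n(\beta_*)\|-\kappa\rho^2/2<0 .
\]
Being concave everywhere and strictly concave on the ball, $\ell_n$ then has a unique maximizer, which lies within $\rho$ of $\beta_*$. \qed

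\paragraph{Part (b).}
The event
\[
A_n=\Big\{\|\hat\beta_0-\beta_*\|\le1,\ \ n^{-1}\sum_kY_k(\tau)\ge q/2\Big\}
\]
is symmetric in the records, and $P(A_n)\to1$. On $A_n$ we have $0\le\hat w_i(t)\le2e^{2K(\|\beta_*\|+1)}/q$ for $t\le\tau$, so $R_i=\hat O_i-O_i$ is bounded by a constant. By symmetry, $E(1_{A_n}n^{-1}\sum_iR_i^2)=E(1_{A_n}R_1^2)$. It therefore suffices to show that $R_1\toP0$. Write
\[
-2R_1=\frac1n\sum_kH_k+\left\{\frac1n\sum_k\Delta_kw_1(X_k)-\int_0^\tau w_1\,dF\right\},\qquad
H_k=\Delta_k\{\hat w_1(X_k)-w_1(X_k)\}.
\]
The term in braces tends to zero in probability by (\ref{lln}) with $l=1$.

By (\ref{lln}) with $l=2$, $\Delta_2\{S_n(\beta_*,X_2)-s(\beta_*,X_2)\}\toP0$. Replacing $\beta_*$ by $\hat\beta_0$ multiplies each $r_i$, and hence $S_n$, by a factor between $e^{-K\|\hat\beta_0-\beta_*\|}$ and $e^{K\|\hat\beta_0-\beta_*\|}$. With part (a), this gives $H_2\toP0$. The variables $1_{A_n}H_k$ are uniformly bounded, and identically distributed for $k\ge2$. Hence
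\[
E\Big|1_{A_n}\frac1n\sum_kH_k\Big|\le E|1_{A_n}H_2|+O(1/n)\to0 ,
\]
and so $R_1\toP0$. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Andersen, P. K. and Gill, R. D. (1982) Cox's regression model for counting processes: a large sample study. \emph{Ann. Statist.}, 10, 1100--1120.

Bugni, F. A., Canay, I. A. and Shaikh, A. M. (2018) Inference under covariate-adaptive randomization. \emph{J. Am. Statist. Ass.}, 113, 1784--1796.

DiRienzo, A. G. and Lagakos, S. W. (2001) Effects of model misspecification on tests of no randomized treatment effect arising from Cox's proportional hazards model. \emph{J. R. Statist. Soc.} B, 63, 745--757.

Efron, B. (1971) Forcing a sequential experiment to be balanced. \emph{Biometrika}, 58, 403--417.

Gail, M. H., Tan, W. Y. and Piantadosi, S. (1988) Tests for no treatment effect in randomized clinical trials. \emph{Biometrika}, 75, 57--64.

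H\'ajek, J. (1961) Some extensions of the Wald--Wolfowitz--Noether theorem. \emph{Ann. Math. Statist.}, 32, 506--523.

Hu, F. and Zhang, L.-X. (2020) On the theory of covariate-adaptive designs. Preprint.

Johnson, V. P., Gekhtman, M. and Kuznetsova, O. M. (2022) Validity of tests for time-to-event endpoints in studies with the Pocock and Simon covariate-adaptive randomization. arXiv:2202.03892.

Kong, F. H. and Slud, E. (1997) Robust covariate-adjusted logrank tests. \emph{Biometrika}, 84, 847--862.

Lin, D. Y. and Wei, L. J. (1989) The robust inference for the Cox proportional hazards model. \emph{J. Am. Statist. Ass.}, 84, 1074--1078.

Neuhaus, G. (1993) Conditional rank tests for the two-sample problem under random censorship. \emph{Ann. Statist.}, 21, 1760--1779.

Peto, R. and Peto, J. (1972) Asymptotically efficient rank invariant test procedures. \emph{J. R. Statist. Soc.} A, 135, 185--207.

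Pocock, S. J. and Simon, R. (1975) Sequential treatment assignment with balancing for prognostic factors in the controlled clinical trial. \emph{Biometrics}, 31, 103--115.

Shao, J., Yu, X. and Zhong, B. (2010) A theory for testing hypotheses under covariate-adaptive randomization. \emph{Biometrika}, 97, 347--360.

Struthers, C. A. and Kalbfleisch, J. D. (1986) Misspecified proportional hazard models. \emph{Biometrika}, 73, 363--369.

Wang, B., Susukida, R., Mojtabai, R., Amin-Esmaeili, M. and Rosenblum, M. (2023) Model-robust inference for clinical trials that improve precision by stratified randomization and covariate adjustment. \emph{J. Am. Statist. Ass.}, 118, 1152--1163.

Wei, L. J. (1978) An application of an urn model to the design of sequential controlled clinical trials. \emph{J. Am. Statist. Ass.}, 73, 559--563.

Ye, T. and Shao, J. (2018) Robust tests for treatment effect in survival analysis under covariate-adaptive randomization. arXiv:1811.07232.

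Ye, T. and Shao, J. (2020) Robust tests for treatment effect in survival analysis under covariate-adaptive randomization. \emph{J. R. Statist. Soc.} B, 82, 1301--1323.

Ye, T., Shao, J. and Yi, Y. (2024) Covariate-adjusted log-rank test: guaranteed efficiency gain and universal applicability. \emph{Biometrika}, 111, 691--705.

Zelen, M. (1974) The randomization and stratification of patients to clinical trials. \emph{J. Chronic Dis.}, 27, 365--375.

Zhao, Z., Song, Y., Jiang, W. and Tu, D. (2022) Consistent covariance estimation for stratum imbalances under minimization method for covariate-adaptive randomization. arXiv:2209.13117.

\endgroup
\end{document}
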